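\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\total}{\mathrm{d}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Exact equilibrium of a weakly coupled binary Bose gas formed by population transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the equilibrium of a classical-field Bose gas, of condensate fraction $f$, after a share of its atoms is suddenly moved to a second species. The microcanonical ensemble is solved rigorously at weak coupling, for any $f$ and any transfer, for miscible and immiscible interactions, in a box and in a harmonic trap. If both species hold more than $(1-f)/2$ of the atoms, the temperature is halved and the total condensate is unchanged. Otherwise the smaller species has no condensate and the total condensate grows. None of this depends on miscibility. In this limit the loss of zero-momentum atoms from an immiscible mixture is geometric: each condensate fills only part of the box, and its zero-momentum population is reduced by that volume fraction. The formulae account for the published simulations without a fitted parameter.
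\end{abstract}

\maketitle

\section{Introduction}

A binary Bose--Einstein condensate is often prepared by applying a short coupling pulse to a gas in one hyperfine state~\cite{Hall,Mertes}. The pulse leaves the mixture out of equilibrium, and it is natural to ask how much condensate survives.

Pattinson, Proukakis and Parker~\cite{PPP} studied this question by simulating the classical field equations~\cite{Davis,Blakie} in a periodic box. For equal populations they found that the $k=0$ fraction hardly changes in a miscible mixture, but falls to about $58\%$ of its initial value in an immiscible example. For unequal populations the smaller species could lose nearly all of its $k=0$ atoms. They ascribed the immiscible losses to the kinetic energy released by phase separation. They also cautioned that the $k=0$ mode need not be the Penrose--Onsager condensate~\cite{PO}, and left both this point and the trapped gas open.

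Several parts of the problem are understood. Salman and Berloff~\cite{Salman}, extending Ref.~\cite{Connaughton}, used wave turbulence and Bogoliubov theory to relate the condensate fractions of a uniform {\it miscible} mixture to its energy, including the case in which only one species condenses. Cooling by the loss of spin coherence was observed and explained by Lewandowski {\it et al.}~\cite{Lewandowski} and developed in Refs.~\cite{Olf,Naylor}. Hartree--Fock and Popov theories describe separated condensates inside overlapping thermal clouds~\cite{Schaeybroeck,Ota}, although their predictions for thermal demixing are disputed by Monte Carlo calculations~\cite{Spada}. On the rigorous side, concentration of a single classical field near a solitary wave has been proved in several settings~\cite{Ellis,Chatterjee,Forlano}. The Gross--Pitaevskii limit of the quantum gas is known for one species at positive temperature~\cite{Deuchert} and for miscible mixtures at zero temperature~\cite{Michelangeli}. None of these works gives the state reached by an immiscible mixture after population transfer.

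Here we obtain that state exactly at weak coupling. We prove that the microcanonical field consists of two Rayleigh--Jeans clouds and a {\it zero-temperature} ground state of the binary mixture with explicit atom numbers. The thermal fraction need not be small, and no closure approximation is made. In the uniform miscible case the atom numbers are the weak-coupling limit of those of Ref.~\cite{Salman}. The new elements are the immiscible and trapped cases, the Penrose--Onsager occupations, the energy released by demixing, and the proof. As in Refs.~\cite{PPP,Salman}, we take the late-time state to be the thermal equilibrium one, and we do not prove ergodicity.

Section~\ref{sec:theory} defines the model and the limit. Section~\ref{sec:results} states the general result and applies it, beginning with equal populations. Section~\ref{sec:conc} concludes, and the Appendix contains the proof.

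\section{Theoretical Framework}
\label{sec:theory}

\subsection{Classical Field Model}

We treat two three-dimensional geometries together. In the {\it box}, the single-particle Hamiltonian is $h=-\nabla^2$ on a periodic cube of unit side. In the {\it trap}, it is $-\nabla^2$ plus a harmonic potential, shifted so that its lowest eigenvalue is zero. Let $y_n$ and $\epsilon_n$ be the eigenfunctions (plane waves in the box) and eigenvalues of $h$. The fields $\psi_i=\sum_n a_{ni}y_n$, $i=1,2$, contain the $J$ modes with $\epsilon_n\le\Lambda$. At large cutoff $J\propto\Lambda^p$, with $p=3/2$ in the box and $p=3$ in the trap.

The projected Gross--Pitaevskii equations conserve the numbers $N_i=\|\psi_i\|^2=\int|\psi_i|^2$ and the energy
\begin{equation}
\begin{split}
H&=K+\gamma\int U(\psi),\qquad K=\sum_{n,i}\epsilon_n|a_{ni}|^2,\\
U(z)&=\frac12\sum_{i,j}g_{ij}|z_i|^2|z_j|^2 .
\end{split}
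\label{eq:H}
\end{equation}
Atom numbers are measured in units of the total number, and $g_{11}=1$. For a box of physical side $L$ and healing length $\xi$, the coupling is then $\gamma=(L/\xi)^2$. We take $g_{22}>0$ and write $\bar g=\sqrt{g_{11}g_{22}}$. The mixture is either miscible, $|g_{12}|<\bar g$, or immiscible, $g_{12}>\bar g$.

Equilibrium is described by the uniform measure on a thin shell $\mathcal M$, on which $H$, $N_1$ and $N_2$ lie within $J^{-a}$ of prescribed values. Any fixed $a\ge1$ may be used. As usual for a gas at rest, momentum and angular momentum are not constrained. We write $E$ for the prescribed energy and $\langle\cdot\rangle$ for the average over $\mathcal M$.

By weak coupling we mean the limit
\begin{equation}
\Lambda\to\infty,\quad \lambda\equiv\gamma/\Lambda\to0,\quad \gamma\to\gamma_\infty\in(0,\infty].
\label{eq:limit}
\end{equation}
In the trap we require $\gamma_\infty<\infty$. In the box, $\gamma$ may grow arbitrarily fast compared with $1/\lambda$, so the thermodynamic limit followed by $\lambda\to0$ is included.

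We divide each field as
\begin{equation}
\psi_i=\phi_i+\chi_i ,
\end{equation}
where the slow part $\phi_i$ contains the modes with $\epsilon_n<\Lambda_0\equiv\lambda^{4/5}\Lambda$ and the fast part $\chi_i$ contains the rest. Since $\gamma\ll\Lambda_0\ll\Lambda$, the slow modes resolve the healing length but are a vanishing share of all modes. Sums over the fast modes will involve
\begin{equation}
\overline{b(x)}=p\int_0^1b(x)\,x^{p-1}\total x,\qquad G(m)=\overline{(x+m)^{-1}},
\end{equation}
and $G_0\equiv G(0)=p/(p-1)$.

\subsection{Initial Single Species Gas}

One species with number $N$ and energy $E$ has a condensate $N-G_0E/\Lambda$, when this is positive, and a scaled temperature $\tau\equiv Jk_BT/\Lambda=E/\Lambda$~\cite{Connaughton}. The Appendix proves this in the limit~(\ref{eq:limit}) as the one-species case of our theorem. We start from an equilibrium field $\psi_{\rm eq}$ with $N=1$ and condensate fraction $0<f<1$, so that
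\begin{equation}
E/\Lambda\to\tau_0=(1-f)/G_0 .
\end{equation}
The single-particle energy of the fast modes accounts for all of this limit. Hence $\lambda\int|\psi_{\rm eq}|^4\to0$.

\subsection{Binary Gas after the Transfer}

Following Ref.~\cite{PPP}, a share $0<\alpha<1$ is transferred by setting
\begin{equation}
\psi_i=\sqrt{\alpha_i}\,\psi_{\rm eq}+\eta_i,\qquad \alpha_1=1-\alpha,\quad\alpha_2=\alpha .
\end{equation}
The noise $\eta_i$ is assumed to vanish in the $L^2$ and $L^4$ norms in the limit. Apart from the noise, $K$ is unchanged and the interaction energy is multiplied by $g_\alpha=\sum_{i,j}g_{ij}\alpha_i\alpha_j$. The conserved quantities of the mixture therefore obey
\begin{equation}
E/\Lambda\to\tau_0,\qquad N_i\to\alpha_i .
\label{eq:data}
\end{equation}

\section{Equilibrium Properties of the Binary Gas}
\label{sec:results}

\subsection{General Result}

Consider Rayleigh--Jeans clouds with temperature $\tau$ and chemical potentials $-m_i\Lambda$, together with condensates containing $c_i$ atoms. They reproduce the values~(\ref{eq:data}) if
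\begin{equation}
\begin{split}
\tau_0&=\tau\sum_i\left[1-m_iG(m_i)\right],\\
\alpha_i&=c_i+\tau G(m_i),
\end{split}
\label{eq:balance}
\end{equation}
with $c_i,m_i\ge0$ and $c_im_i=0$. Let the subscripts $-$ and $+$ denote the smaller and larger species, and put
\begin{equation}
\alpha_c=G_0\tau_0/2=(1-f)/2 .
\end{equation}
For $\alpha_-\ge\alpha_c$, Eqs.~(\ref{eq:balance}) are solved by
\begin{equation}
\tau=\tau_0/2,\qquad m_i=0,\qquad c_i=\alpha_i-\alpha_c ,
\label{eq:both}
\end{equation}
so that $c_1+c_2=f$. For $\alpha_-<\alpha_c$ they are solved by $c_-=m_+=0$ and $m_-=m$, where
\begin{equation}
\begin{split}
&\frac{2}{G(m)}-m=\frac{\tau_0}{\alpha_-},\\
&\tau=\frac{\tau_0}{2-mG(m)},\qquad c_+=\alpha_+-\tau G_0 .
\end{split}
\label{eq:one}
\end{equation}
The Cauchy--Schwarz inequality gives $-G'\ge G^2$. The function $2/G-m$ therefore rises from $2/G_0$ with slope at least one, and the root $m>0$ is unique. Since $0<mG<1$, we have $\tau_0/2<\tau<\tau_0$. Moreover,
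\begin{equation}
c_+-f=\tau\left[\,\overline{x^{-1}}\;\;\overline{x/(x+m)}-\overline{(x+m)^{-1}}\,\right]>0
\label{eq:gain}
\end{equation}
by Chebyshev's integral inequality, because $1/x$ decreases and $x/(x+m)$ increases.

To describe a large box, we define volume fractions $v_i$ and local condensate densities $\rho_i$. For a miscible mixture, $v_i=1$ and $\rho_i=c_i$. For an immiscible one,
\begin{equation}
v_i=\frac{\sqrt{g_{ii}}\,c_i}{q},\quad \rho_i=\frac{q}{\sqrt{g_{ii}}},\quad q=\sum_j\sqrt{g_{jj}}\,c_j .
\label{eq:v}
\end{equation}

\medskip
\noindent{\bf Theorem.} {\it Assume (\ref{eq:limit}) and (\ref{eq:data}), and let $\tau,m_i,c_i$ be given by (\ref{eq:both}) or (\ref{eq:one}). The following limits hold in probability on $\mathcal M$.

(a) The fast modes form Rayleigh--Jeans clouds. For continuous $b$,
\begin{equation}
\sum_{\rm fast}b(\epsilon_n/\Lambda)|a_{ni}|^2\to\tau\,\overline{b(x)/(x+m_i)},
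\label{eq:RJ}
\end{equation}
and so $\|\phi_i\|^2\to c_i$. In the box, $\int_D|\chi_i|^2\to|D|(\alpha_i-c_i)$ for every fixed region $D$. The one-body density matrices of $\psi_i$ and $\phi_i$ differ by $o(1)$ in operator norm.

(b) If $\gamma_\infty<\infty$, the $L^2$ distance from $(\phi_1,\phi_2)$ to the set of ground states tends to zero. Here a ground state is a minimizer of (\ref{eq:H}), with coupling $\gamma_\infty$ and no cutoff, at atom numbers $c_1,c_2$.

(c) In the box with $\gamma_\infty=\infty$, there are regions $\Omega_i$, depending on the configuration, such that
\begin{equation}
|\Omega_i|\to v_i,\qquad \big\||\phi_i|-\sqrt{\rho_i}\,1_{\Omega_i}\big\|\to0 .
\label{eq:step}
\end{equation}
They partition the box if the mixture is immiscible. Also $K(\phi)/\gamma\to0$, and $\int U(\psi)$ tends to
\begin{equation}
\begin{split}
U_\infty={}&\frac12\sum_ig_{ii}(2\alpha_i^2-c_i^2)+g_{12}\alpha_1\alpha_2\\
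&-\max(g_{12}-\bar g,0)\,c_1c_2 .
\end{split}
\label{eq:U}
\end{equation}

(d) In the box, the $k=0$ populations $n_{0i}=|\int\psi_i|^2$ obey
\begin{equation}
n_{0i}\to v_ic_i
\label{eq:n0}
\end{equation}
if $\Lambda\to\infty$ first and then $\gamma\to\infty$. Along every limit allowed in (c), $n_{0i}\le v_ic_i+o(1)$.}
\medskip

Thus the conserved quantities fix the size of each condensate, and the interactions fix its shape. For comparison with Ref.~\cite{PPP} we use the ratio of final to initial $k=0$ fractions in the box, $R_i=n_{0i}/(\alpha_if)$, evaluated with Eq.~(\ref{eq:n0}). We first take $g_{22}=g_{11}$.

\subsection{Equal Populations}

\subsubsection{Miscible regime}

For $\alpha=1/2$ we have $c_i=f/2$ and $R_i=1$. The condensate fraction is unchanged, as was found numerically. The state has nevertheless changed substantially, since the energy is shared among twice as many modes and the temperature is halved. This is the classical-field form of the cooling described in Ref.~\cite{Lewandowski}.

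\subsubsection{Immiscible regime}

The temperature and the numbers $c_i=f/2$ are the same as in the miscible case. Each condensate now occupies half of the box, however, and so
\begin{equation}
R_i=1/2\qquad\text{for every }f .
\end{equation}
This explains the observation in Ref.~\cite{PPP} that the ratio does not depend on the initial condensate fraction.

The theorem also gives the kinetic energy gained during the relaxation. The one-species form of Eq.~(\ref{eq:U}) is $\int|\psi_{\rm eq}|^4\to2-f^2$. Energy conservation then gives, for general parameters,
\begin{equation}
\Delta K/\gamma\to\tfrac12g_\alpha(2-f^2)-U_\infty .
\end{equation}
For equal populations and $g_{22}=g_{11}$ this becomes
\begin{equation}
\frac{\Delta K}{\gamma}\to\frac{g_{12}(1-f^2)+\max(g_{12}-1,0)f^2}{4}.
\end{equation}
The second term is the energy released by demixing. Since $\Delta K/K=O(\lambda)$, heating disappears at weak coupling, whereas the drop in $R_i$ remains.

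Diagonalizing the equilibrium density matrix would not recover the missing atoms. The ensemble is translation invariant, so its natural orbitals are plane waves. Each component of a ground state has constant phase, so the most occupied plane wave is $k=0$. In the order of limits of Eq.~(\ref{eq:n0}), the largest Penrose--Onsager eigenvalue is therefore also $v_ic_i$. The remaining $(1-v_i)c_i$ atoms lie in other slow modes. The condensate is fragmented by the average over domain positions, a mechanism reviewed in Ref.~\cite{Mueller}. By part (b), in each individual configuration all $c_i$ atoms share one wavefunction of constant phase.

\subsection{Unequal Populations}

While both species are condensed,
\begin{equation}
R_i=\begin{cases}
\dfrac{\alpha_i-\alpha_c}{\alpha_if}&\text{(miscible)},\\[2.5ex]
\dfrac{(\alpha_i-\alpha_c)^2}{\alpha_if^2}&\text{(immiscible)}.
\end{cases}
\label{eq:R}
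\end{equation}
Table~\ref{tab} compares these values with the examples quoted in Ref.~\cite{PPP}, for which $f=0.77$. At $\alpha=0.8$, Eq.~(\ref{eq:both}) leaves about $43\%$ of species 1 condensed in either regime. Its $k=0$ population nearly vanishes in the immiscible case because this condensate fills only $11\%$ of the box.

\begin{table}[b]
\caption{Ratio $R_i$ for $f=0.77$. The reported values are the approximate ones given in the text of Ref.~\cite{PPP}.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\alpha$&$g_{12}$&Species&Reported&Eq.~(\ref{eq:R})&Eq.~(\ref{eq:wall})\\
\hline
0.5&0.5&1, 2&1&1&--\\
0.5&1.5&1, 2&0.58&0.50&0.60\\
0.8&0.5&1&0.5&0.55&--\\
0.8&0.5&2&1.1&1.11&--\\
0.8&1.5&1&0.1&0.06&0.095\\
0.8&1.5&2&just above 1&0.99&1.05
\end{tabular}
\end{ruledtabular}
\end{table}

Part (b) also retains the width of the domain walls. We can estimate its effect with a thin-wall approximation, which is not part of the theorem. For weak segregation the wall profile is $|\phi_1|^2\approx f/(1+e^{2s/\ell})$, where $s$ is the normal coordinate and $\ell=[\gamma(g_{12}-1)f]^{-1/2}$~\cite{Walls}. The integral of $|\phi_1|$ exceeds that of a sharp step by $\sqrt f\,\ell\ln2$ per unit area. For a total wall area $A$,
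\begin{equation}
n_{0i}\approx f\,(v_i+A\ell\ln2)^2 .
\label{eq:wall}
\end{equation}
The box of Ref.~\cite{PPP} has $\gamma=0.5\times64^2$, so $\ell=0.036$ at $g_{12}=1.5$. We take a slab, $A=2$, for $\alpha=0.5$, and a sphere, $A=1.11$, for $\alpha=0.8$. This gives the last column of Table~\ref{tab} and removes most of the remaining difference.

\subsection{General Splitting and Special Interactions}

The smaller species keeps a condensate exactly when $\alpha_->(1-f)/2$. Its $k=0$ population vanishes linearly at this threshold in a miscible mixture and quadratically in an immiscible one. The depleted region therefore looks wider in the immiscible part of the numerical map, although its true boundary is the same. For $\alpha\ne1/2$, Eqs.~(\ref{eq:both}) and (\ref{eq:gain}) show that the larger species always has $c_+/\alpha_+>f$.

The simulations found unchanged fractions for every $\alpha$ at $g_{12}=0$ and $g_{12}=1$. At these values there are further conserved quantities, and $\mathcal M$ is not the appropriate ensemble. For $g_{12}=0$, each species keeps its own energy, which is $\alpha_i\tau_0\Lambda$ to leading order. The one-species result then gives a condensate $\alpha_i-G_0\alpha_i\tau_0=\alpha_if$. For $g_{12}=g_{11}=g_{22}$, the noiseless solution is exactly $\psi_i(t)=\sqrt{\alpha_i}\,\psi_{\rm eq}(t)$. Noise cannot separate the two profiles, because $U(2)$ symmetry conserves the norm of $\sqrt{\alpha_2}\psi_1-\sqrt{\alpha_1}\psi_2$.

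\subsection{Unequal Interactions and Harmonic Confinement}

When $g_{22}\ne g_{11}$, the numbers $c_i$ are unaffected. Besides shifting the miscibility threshold, the asymmetry changes the volumes~(\ref{eq:v}). For example, an immiscible mixture with $\alpha=1/2$ has $R_i=\sqrt{g_{ii}}/(\sqrt{g_{11}}+\sqrt{g_{22}})$.

Equation~(\ref{eq:both}) does not involve $p$. In a trap, the threshold, the halving of the temperature and the numbers $c_i=\alpha_i-\alpha_c$ are therefore the same as in the box, whatever arrangement the condensates adopt. If the ground state is unique up to phases, parts (a) and (b) show that species $i$ has a single macroscopic Penrose--Onsager eigenvalue, equal to $c_i$. This covers every miscible trapped mixture, because the energy is then strictly convex in the two densities~\cite{Michelangeli}. If there are several ground states, the density matrix approaches a statistical mixture of them.

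\section{Conclusions}
\label{sec:conc}

We have found the weak-coupling equilibrium that follows population transfer in a classical-field Bose gas. The transfer lowers the temperature and never lowers the total condensate. The smaller species loses its condensate when it has too few atoms to saturate its own thermal cloud. Immiscibility rearranges the condensates without depleting them, and in a box it reduces their $k=0$ populations by the volume fractions~(\ref{eq:v}). A simulation could test this directly by monitoring the total population of the slow modes alongside that of $k=0$.

The theorem has definite limits. It describes equilibrium, and gives neither the relaxation time nor an error estimate at a given $\lambda$. If the thermodynamic limit is taken first, it determines the size and density of the slow field but only bounds $n_{0i}$ from above. Finally, the exact factors in Eq.~(\ref{eq:both}) rely on equipartition. With Bose statistics the total thermal population grows as the gas cools~\cite{Lewandowski}, so atoms above the cutoff must be included in a quantitative comparison with experiment.

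\appendix

\section{Proof of the theorem}

We compare $\mathcal M$ with a Gaussian measure, integrate out the fast modes, and minimize the resulting energy of the slow modes. The division of modes and the Wick ordering used below are standard devices. Throughout, $C$ denotes constants independent of $\Lambda$ and $\gamma$, and $\Ex$ is a Gaussian average. For one species, omit the second field and use the miscible formulae.

We need three standard inequalities~\cite{Gauss}. Let $X$ be a real function of independent, centred, circular complex Gaussians of variance at most $\sigma^2$. Then
\begin{align}
{\rm Var}\,X&\le\sigma^2\,\Ex\|\nabla X\|^2,\label{G1}\\
\Ex\,e^{t(X-\Ex X)}&\le e^{t^2\sigma^2\kappa^2/2},\label{G2}\\
(\Ex|X-\Ex X|^r)^{1/r}&\le(r-1)^2({\rm Var}\,X)^{1/2}.\label{G3}
\end{align}
In (\ref{G2}), $X$ has Lipschitz constant $\kappa$. In (\ref{G3}), $X$ is a polynomial of degree at most four and $r\ge2$.

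\subsection{Gaussian reference measure}

The number of modes with $0<\epsilon_n\le\epsilon$ is asymptotic to a multiple of $\epsilon^p$, and is always at most $C\epsilon^p$. With $x_n=\epsilon_n/\Lambda$, it follows that
\begin{equation}
\frac1J\sum_{\rm fast}\frac{b(x_n)}{x_n+m}\to\overline{b(x)/(x+m)}
\label{eq:sum}
\end{equation}
uniformly for bounded $m\ge0$, since terms with $x_n<x_0$ contribute at most $Cx_0^{p-1}$. The number $M$ of slow modes obeys $M\to\infty$ and $M/J=O(\lambda^{6/5})$.

Introduce parameters $\theta=(\tau',s_1,s_2)$, and set $m_i'=\max(-s_i,0)$ and $c_i'=\max(s_i,0)^2$. Let $\Phi(\theta)$ be the three right-hand sides of (\ref{eq:balance}) evaluated with primed quantities. Our solution is $\theta_*=(\tau,\sqrt{c_1}-m_1,\sqrt{c_2}-m_2)$, and $\theta$ ranges over a small closed ball $\Theta$ around it.

Formulae (\ref{eq:both}) and (\ref{eq:one}), with $\alpha_c=G_0\tau_0/2$, depend continuously on $(\tau_0,\alpha_1,\alpha_2)$ regarded as independent variables. They agree at the threshold, and $c_+>0$ persists under small changes. They thus define a continuous map $\Psi$ near $\Phi(\theta_*)$, with $\Phi\circ\Psi$ the identity and $\Psi(\Phi(\theta_*))=\theta_*$.

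Put $\beta=J/(\tau'\Lambda)$. Let $\mu$ be the Gaussian probability measure on the fast modes with density
\begin{equation}
Z_{\rm f}^{-1}\exp\Big[-\beta\sum_{{\rm fast},\,i}(\epsilon_n+\Lambda m_i')|a_{ni}|^2\Big].
\end{equation}
Its variances are at most $\sigma^2=1/(\beta\Lambda_0)\le CJ^{-1/3}$. The relevant scale of the exponents below is $\beta\gamma=\lambda J/\tau'\ge J^{1/3}/C$, and
\begin{equation}
\ln J+M\ln(eJ/M)=o(\beta\gamma),\qquad \beta\gamma\sigma^2=\lambda^{1/5}\to0 .
\label{eq:scales}
\end{equation}

As $\Lambda\to\infty$ and $\theta\to\theta_*$, the variance of $\chi_i({\bf r})$ converges uniformly in ${\bf r}$ to a constant $t_i$. In the box, $t_i=\alpha_i-c_i$ by (\ref{eq:sum}). In the trap $t_i=0$. Indeed, comparison with the free heat kernel gives
\begin{equation}
\sum_{\epsilon_n\le\Lambda}|y_n({\bf r})|^2\le e\sum_ne^{-\epsilon_n/\Lambda}|y_n({\bf r})|^2\le C\Lambda^{3/2},
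\label{eq:heat}
\end{equation}
while $\sigma^2\le C\Lambda^{-2}$ there.

\subsection{Energy of the slow field}

Define a nonnegative function $W$ on $\mathbb C^2$ as follows. In the trap, $W=U$. In the miscible box,
\begin{equation}
W=\frac12\sum_{i,j}g_{ij}(|z_i|^2-c_i)(|z_j|^2-c_j),
\end{equation}
and in the immiscible box,
\begin{equation}
W=\frac12\Big(\sum_i\sqrt{g_{ii}}|z_i|^2-q\Big)^2+(g_{12}-\bar g)|z_1z_2|^2 .
\end{equation}
In each case $W-U$ is an affine function of $|z_1|^2$ and $|z_2|^2$. Let
\begin{equation}
\mathcal E=\inf_{\|\phi_i\|^2=c_i}\Big[K(\phi)/\gamma_\infty+\int W(\phi)\Big],
\label{eq:Emin}
\end{equation}
with no cutoff. For finite $\gamma_\infty$ the minimizers are the ground states of part (b). For $\gamma_\infty=\infty$ the first term is absent and $\mathcal E=0$, since $W$ vanishes on the profiles $\sqrt{\rho_i}\,1_{\Omega_i}$ described in part (c) with $|\Omega_i|=v_i$. In either case the infimum can be approached by finite combinations of modes.

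Let $Y_i$ be independent circular Gaussians of variance $t_i$. They satisfy $\Ex|z_i+Y_i|^2=|z_i|^2+t_i$ and
\begin{equation}
\Ex|z_i+Y_i|^4=|z_i|^4+4t_i|z_i|^2+2t_i^2 .
\label{eq:wick}
\end{equation}
We can therefore choose constants $\nu_0,\nu_1,\nu_2$ such that
\begin{equation}
w(z)=U(z)-\sum_{i=1}^2\nu_i|z_i|^2+\nu_0
\end{equation}
obeys $\Ex\,w(z+Y)=W(z)$. In the trap $w=U\ge0$. In both geometries $w\to\infty$ as $|z|\to\infty$, and $\int w(\psi)\ge-C$.

\subsection{Comparison with the microcanonical shell}

\noindent{\bf Lemma 1.} {\it For each $\delta>0$ there are parameters $\theta\to\theta_*$ such that, for large $\Lambda$ and every $F\ge0$,
\begin{equation}
\begin{split}
\langle F\rangle\le{}&e^{\beta\gamma(\mathcal E+2\delta)}\sup_{\|\phi\|^2\le2}e^{-\beta K(\phi)}\\
&\times\int F(\phi+\chi)\,e^{-\beta\gamma\int w(\phi+\chi)}\,\total\mu(\chi).
\end{split}
\label{eq:master}
\end{equation}}

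\noindent{\it Proof.} Choose normalized finite combinations of modes $u_i$ such that $(\sqrt{c_1}u_1,\sqrt{c_2}u_2)$ comes within $\delta$ of the infimum~(\ref{eq:Emin}). For large $\Lambda$ they contain only slow modes. With independent unit circular Gaussians $\omega_{ni}$, define
\begin{equation}
\begin{split}
\psi_i^\theta&=\sqrt{c_i'}\,u_i+\zeta_i+\sum_{\rm fast}\frac{\omega_{ni}y_n}{\sqrt{\beta(\epsilon_n+\Lambda m_i')}},\\
\zeta_i&=J^{-1/2}\sum_{\rm slow}\omega_{ni}y_n .
\end{split}
\end{equation}
We first show that, for a suitable $\theta$, this field lies in $\mathcal M$ with probability at least $J^{-C}$.

Let $X$ be any of $K/\Lambda$, $N_1$, $N_2$ and $\int U$. Its gradient has norm at most $2\|\psi\|$ in the first three cases and $C(\int|\psi|^6)^{1/2}$ in the last. These have bounded mean squares for $\psi=\psi^\theta$, because the local variance of the field and its integral are both bounded. Hence (\ref{G1}) gives ${\rm Var}\,X\le CJ^{-1/3}$. By (\ref{G3}), a deviation larger than $J^{-1/12}$ has probability at most $C_rJ^{-r/12}$ for every $r$.

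When $\sum|\omega_{ni}|^2\le4J$, each $X(\psi^\theta)$ is Lipschitz in $\theta$ with a constant at most $J^C$. The same is true of its mean. A union bound over a polynomially fine grid in $\Theta$ then gives an event $\mathcal G$, of probability tending to one, on which
\begin{equation}
\begin{gathered}
\sup_{\theta\in\Theta}|X(\psi^\theta)-\Ex X(\psi^\theta)|\le2J^{-1/12},\\
\sum|\omega_{ni}|^2\le4J,\qquad\|\zeta\|^2\le4M/J .
\end{gathered}
\label{eq:good}
\end{equation}

Write $Q(\theta)=(H/\Lambda,N_1,N_2)(\psi^\theta)$, and let $Q_0$ be the values at the centre of the shell. By (\ref{eq:sum}) and (\ref{eq:good}), $Q-\Phi\to0$ uniformly on $\mathcal G\times\Theta$. Also $Q_0\to\Phi(\theta_*)$. The continuous map
\begin{equation}
\theta\mapsto\Psi\big(Q_0-Q(\theta)+\Phi(\theta)\big)
\end{equation}
thus sends $\Theta$ into a ball about $\theta_*$ whose radius is nonrandom and tends to zero. Brouwer's theorem gives a fixed point, at which $Q(\theta)=Q_0$. By the Lipschitz bound, $\psi^\theta\in\mathcal M$ throughout a ball of volume $J^{-C}$ about that point. Integrating over $\theta$ and applying Fubini's theorem, we obtain a nonrandom $\theta\to\theta_*$ with
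\begin{equation}
{\rm Prob}(\mathcal G\text{ holds and }\psi^\theta\in\mathcal M)\ge J^{-C}.
\label{eq:hit}
\end{equation}

Fix this $\theta$ and put $H'=K+\Lambda\sum_im_i'N_i+\gamma\int w$. On $\mathcal G$, both $K(\zeta)$ and $\Lambda\|\zeta\|^2$ are $O(\Lambda M/J)=o(\gamma)$. Furthermore $m_i'c_i'=0$, and $\int w(\psi^\theta)\to\int W(\sqrt{c_1}u_1,\sqrt{c_2}u_2)$. The part of $H'(\psi^\theta)$ that is not in the exponent of $\mu$ is therefore at most $\gamma(\mathcal E+\delta+o(1))$. The probability density of $\zeta$ is at most $(J/\pi)^{2M}$, so (\ref{eq:hit}) gives
\begin{equation}
\int_{\mathcal M}e^{-\beta H'}\total\psi\ge J^{-C}Z_{\rm f}\Big(\frac\pi J\Big)^{2M}e^{-\beta\gamma(\mathcal E+\delta+o(1))}.
\label{eq:lower}
\end{equation}

Now $\beta H'$ is an affine function of $H,N_1,N_2$ with slopes $O(J)$, so it varies by at most $C$ across the shell. Hence
\begin{equation}
\langle F\rangle\le C\,\frac{\int_{\mathcal M}Fe^{-\beta H'}\total\psi}{\int_{\mathcal M}e^{-\beta H'}\total\psi}.
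\end{equation}
In the numerator, enlarge $\mathcal M$ to $\{\|\phi\|^2\le2\}$ and drop the nonnegative terms $\Lambda m_i'\|\phi_i\|^2$ from $H'$. The slow modes then range over a ball of volume $(2\pi)^{2M}/(2M)!\le(\pi e/M)^{2M}$. Dividing by (\ref{eq:lower}) and using (\ref{eq:scales}) proves the lemma. $\square$

\subsection{Integration over the fast modes}

\noindent{\bf Lemma 2.} {\it Let $B$ be the whole box, or a fixed ball in the trap. Fix $s,S,\delta>0$ and let $\theta\to\theta_*$. For large $\Lambda$ and all $\phi$,
\begin{equation}
\begin{split}
&\ln\int e^{-s\beta\gamma\int w(\phi+\chi)}\,\total\mu(\chi)\\
&\qquad\le-s\beta\gamma\Big[\int_B\min(W(\phi),S)-\delta\Big].
\end{split}
\end{equation}}

\noindent{\it Proof.} For $R>S$, the function $w_R=\min(w,R)$ is constant outside a compact set and is therefore Lipschitz. The functions $\min(\Ex\,w_R(z+Y),S)$ are continuous, equal $S$ for large $|z|$, and increase to $\min(W,S)$ as $R\to\infty$. By Dini's theorem the convergence is uniform. Fix $R$ so that the error is below $\delta/(2|B|)$.

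We have $\int w(\phi+\chi)\ge X\equiv\int_Bw_R(\phi+\chi)$. The local variances converge uniformly to $t_i$ and $w_R$ is Lipschitz, so
\begin{equation}
\Ex X\ge\int_B\min(W(\phi),S)-\delta/2-o(1)
\end{equation}
uniformly in $\phi$. As a function of $\chi\in L^2$, $X$ has a Lipschitz constant independent of $\phi$ and $\Lambda$. Inequality~(\ref{G2}) gives
\begin{equation}
\ln\Ex\,e^{-s\beta\gamma X}\le-s\beta\gamma\,\Ex X+C(\beta\gamma)^2\sigma^2 ,
\end{equation}
and the last term is $o(\beta\gamma)$ by (\ref{eq:scales}). $\square$

\medskip
Apply Lemma 1 to the indicator of an event depending only on $\phi$, and then Lemma 2 with $s=1$. This shows that
\begin{equation}
K(\phi)/\gamma+\int_B\min(W(\phi),S)\le\mathcal E+4\delta
\label{eq:key}
\end{equation}
except with microcanonical probability at most $e^{-\beta\gamma\delta}$.

\subsection{Completion of the proof}

{\it Part (a).} Let $X=(\chi_i,O\chi_i)$ for a Hermitian operator $O$ of norm at most one. Under $\mu$, diagonalization gives $X=\sum_kb_k|\omega_k|^2$, with $|b_k|\le\sigma^2$ and $\sum_k|b_k|\le C$. For $|t|\sigma^2\le1/2$,
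\begin{equation}
\Ex\,e^{t(X-\Ex X)}=\prod_k\frac{e^{-tb_k}}{1-tb_k}\le e^{Ct^2\sigma^2}.
\end{equation}
A deviation of any fixed size thus has $\mu$-probability at most $2e^{-\kappa/\sigma^2}$, with $\kappa>0$ independent of $O$. By Lemma 1 and $\int w\ge-C$, its microcanonical probability is at most $2e^{C\beta\gamma-\kappa/\sigma^2}$. This vanishes by (\ref{eq:scales}).

Taking $O$ proportional to $b(h/\Lambda)$ gives (\ref{eq:RJ}), and taking $O=1_D$ gives the spatial statement. If $O$ projects onto a unit vector $u$, then $\Ex X\le\sigma^2$. Since $X\le2$ on $\mathcal M$, we get $\langle|(u,\chi_i)|^2\rangle\to0$ uniformly in $u$. The Cauchy--Schwarz inequality then gives the statement about density matrices.

{\it Part (b).} Consider any sequence of fields with $\|\phi_i\|^2\to c_i$ that satisfies (\ref{eq:key}) with $\delta\to0$, $S\to\infty$ and $B$ exhausting space. Then $K(\phi)$ is bounded. Since $\epsilon_n\to\infty$, a subsequence converges in $L^2$ and almost everywhere. Its limit has atom numbers $c_i$. By lower semicontinuity of $K$ and Fatou's lemma, it attains the infimum~(\ref{eq:Emin}). Consequently, given any neighbourhood of the ground states, there are fixed $\delta,S,B$ for which (\ref{eq:key}) and $|\|\phi_i\|^2-c_i|\le\delta$ force $\phi$ into it at large $\Lambda$. Both conditions hold with probability tending to one.

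{\it Part (c).} Here $\mathcal E=0$. By (\ref{eq:key}) and part (a), $K(\phi)/\gamma\to0$ and
\begin{equation}
\int\min(W(\phi),1)\to0,\qquad\|\phi_i\|^2\to c_i .
\label{eq:seq}
\end{equation}
We show that every sequence obeying (\ref{eq:seq}) obeys (\ref{eq:step}). In the miscible case, $|\phi_i|^2\to c_i$ in measure. The integrals also converge, so Scheff\'e's lemma gives convergence in $L^1$. In the immiscible case, the same argument gives $\sum_i\sqrt{g_{ii}}|\phi_i|^2\to q$ in $L^1$, so both densities are uniformly integrable. In addition, $|\phi_1\phi_2|\to0$ in measure. Let $\Omega_1$ be the set where $\sqrt{g_{11}}|\phi_1|^2\ge\sqrt{g_{22}}|\phi_2|^2$, and let $\Omega_2$ be its complement. Then $|\phi_i|^2-\rho_i1_{\Omega_i}\to0$ in measure, and hence in $L^1$. Integration gives $|\Omega_i|\to c_i/\rho_i=v_i$. The inequality $(\sqrt x-\sqrt y)^2\le|x-y|$ completes (\ref{eq:step}) in both cases.

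Next take $F=\exp(\pm\frac12\beta\gamma\int w)$ in Lemma 1 and use Lemma 2 with $s=1\mp\frac12$. This gives $\langle F\rangle\le e^{4\beta\gamma\delta}$. Since $\delta$ is arbitrary, Markov's inequality shows that $\int w(\psi)\to0$. Thus $\int U(\psi)\to\sum_i\nu_i\alpha_i-\nu_0$. To evaluate this constant, take a profile $\phi^0$ with $W(\phi^0)=0$ and atom numbers $c_i$. Then $\Ex\int w(\phi^0+Y)=0$ and $c_i+t_i=\alpha_i$, so the constant equals $\Ex\int U(\phi^0+Y)$. Using (\ref{eq:wick}) and
\begin{equation}
\int U(\phi^0)=\frac12\sum_ig_{ii}c_i^2+\min(g_{12},\bar g)\,c_1c_2
\end{equation}
gives (\ref{eq:U}).

{\it Part (d).} Equation~(\ref{eq:step}) implies $(\int|\phi_i|)^2\to\rho_iv_i^2=v_ic_i$, which proves the upper bound. At finite $\gamma$, the moduli of a ground state also form a ground state. Each nonzero $|\phi_i|$ is then a nonnegative eigenfunction of $h+\gamma\sum_jg_{ij}|\phi_j|^2$. It therefore belongs to the lowest eigenvalue, which is simple~\cite{LiebLoss}. The function $\phi_i$ has the same Rayleigh quotient, so it equals $|\phi_i|$ up to a constant phase, and $|\int\phi_i|=\int|\phi_i|$. Finally, $\mathcal E\to0$ as $\gamma_\infty\to\infty$, so every sequence of ground states obeys (\ref{eq:seq}). Together with part (b), this gives (\ref{eq:n0}). $\square$

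\end{document}
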